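\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Recognition criteria for plane-to-plane map-germs]
{A short proof of the recognition criteria for plane-to-plane map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabata gave criteria which recognize the plane-to-plane map-germs of corank one and $\A$-codimension $\le6$. We prove them by one uniform argument. Weights reduce the problem to counting gaps on the critical curve, and a single substitution in closed form replaces the long coordinate changes. The same argument gives determinacy and the converse implications, and it corrects a sign in the criterion for type 18.
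\end{abstract}

\maketitle

\section{Introduction}

J.~H.~Rieger \cite{Rieger} classified the corank one germs $\R^2,0\to\R^2,0$ of $\A$-codimension $\le6$, where $\A$ is the group of coordinate changes in source and target. A list of normal forms leaves open the \emph{recognition problem}, which is to decide where a given germ belongs. For the types of lowest codimension this was done in \cite{Whitney,SUY,Saji}, and for the butterfly by T.~Gaffney \cite{Gaffney}. Y.~Kabata \cite{Kabata} did it for the whole list, in two steps. Conditions on the Jacobian $\lambda$ and a null vector field $\eta$ determine a \emph{specified jet}, and polynomials in the higher Taylor coefficients then determine the type. His proof uses separate polynomial coordinate changes for the different types. It takes from \cite{Rieger} the determinacy degrees and parts of the reductions for types 15, 18 and 19.

In this paper we give a short proof of Kabata's theorem (Theorem \ref{main}) which uses nothing from the classification. Apart from the Morse lemma, the only result we quote is Mather's finite determinacy theorem.

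The butterfly shows the method. Give $x,y$ the weights $4,1$, and consider $(x,g)$, where $g$ is $G=xy+y^5$ plus terms of degree $\ge6$. On the critical curve $G_y=0$, the functions $x$, $G$, $G_x$ have orders $4$, $5$, $1$. It follows that terms of weight $4i+5j$ or $4i+5j+1$ can be removed. The only integer above $5$ not of this form is $7$, so there is one number to compute. The substitution $(x,y,z)\mapsto(x-tz,\,y/(1-ty),\,z)$ turns the graph $z=xy+P(y)$ into
\[
z=xy+(1+ty)\,P\Bigl(\frac{y}{1+ty}\Bigr).
\]
For $P=y^5+a_{06}y^6+a_{07}y^7$ and $t=a_{06}/4$, this removes $y^6$ and leaves $a_{07}-\frac58a_{06}^2$ as the coefficient of $y^7$. That is the criterion of Gaffney and Kabata.

The tools have a long history. Weighted filtrations and the Euler field are used as in Arnold \cite{Arnold}, and Lemma \ref{elim} is a form of the methods of \cite{BPW,BKP}. The count of gaps and the invariant we call depth are modelled on the Ebey--Zariski elimination criteria and Zariski's invariant for plane branches; see \cite{Zariski,HH}, and \cite{Fortuny} for a treatment by flows. The shear $x\mapsto x-tz$ is used in \cite{Kabata}, where the trick is credited to Bruce \cite{Bruce}, and truncations of our substitution can be seen in Kabata's formulas. Our contribution is to combine these into one proof for the whole list.

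Section 2 contains the general lemmas. Section 3 states the criteria and derives them.

\section{Preliminary}

\subsection{$\A$-classification}
Let $\E$ be the ring of smooth function-germs on $\R^2,0$, with maximal ideal $\m$. Two map-germs, or two jets, are \emph{$\A$-equivalent} ($\sim_\A$) if they differ by diffeomorphism germs of source and target. The space $T\A(f)\subset\E^2$ consists of the germs $df\cdot u+v\circ f$, where $u,v$ are vector fields vanishing at $0$. Types are numbered as in \cite{Rieger}; their normal forms appear in Section 3.

\begin{thm}[Mather \cite{Mather}; see {\cite[Theorem 1.2]{Wall}}]\label{mather}
Suppose that there is $n$ such that $\m^n\E^2\subset T\A(f)+\m^l\E^2$ for every $l$. Then $f$ is finitely determined: for some $l$, all germs with the $l$-jet of $f$ are $\A$-equivalent to $f$.
\end{thm}

A germ of corank one can be written $f=(x,g)$ with $g\in\m^2$. We write $g\sim g'$ for $(x,g)\sim_\A(x,g')$. If $j^lf\sim_\A j^l(x,N)$, then $g\sim N+w$ with $w\in\m^{l+1}$, as one sees by taking the first component as the new $x$.

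Regard $f$ as the projection of the graph $z=g(x,y)$ to the $(x,z)$-plane. Call a diffeomorphism germ of $\R^3,0$ \emph{fibred} if it has the form $\Phi=(a(x,z),\phi(x,y,z),b(x,z))$. Write $g'=\Phi g$ if $\Phi$ takes the graph of $g$ to that of $g'$, that is,
\begin{equation}\label{act}
g'\bigl(a(x,g),\phi(x,y,g)\bigr)=b(x,g).
\end{equation}
Then $g\sim g'$ if and only if $g'=\Phi g$ for some fibred $\Phi$. Here $(a,b)$ is the change of target and $(a,\phi)|_{z=g}$ is the change of source.

\subsection{Weights}
Give $x,y,z$ positive integer weights $p,q,r$ with $p,q<r$. The symbol $O(n)$ stands for a germ whose Taylor series has only terms of weight $\ge n$. Fix a polynomial $G\in\m^2$, homogeneous of weight $r$. Unless stated otherwise, $g,g',N\in\m^2$ have the form $G+O(r+1)$.

A vector field $\xi=A(x,z)\rd_x+U(x,y,z)\rd_y+B(x,z)\rd_z$ has \emph{excess} $k$ if $A=O(p+k)$, $U=O(q+k)$ and $B=O(r+k)$. We always take $k\ge1$, and we put
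\[
\xi[g]=(B-Ag_x-Ug_y)|_{z=g}.
\]
Counting weights gives
\begin{equation}\label{lip}
g'-g=O(n)\quad\Longrightarrow\quad\xi[g']-\xi[g]=O(n+k).
\end{equation}
We also say that the fibred diffeomorphism $\Phi=(x+A,y+U,z+B)$ has excess $k$. It preserves the plane $z=0$ to first order, so $\Phi g$ is defined, and Taylor's formula in \eqref{act} gives
\begin{equation}\label{taylor}
\Phi g=g+\xi[g]+O(r+2k).
\end{equation}

\begin{lem}\label{flow}
If $\xi$ has excess $k$ and $\xi[g]=O(n)$, then the flow $\Phi_t$ of $\xi$ satisfies $\Phi_tg=g+t\,\xi[g]+O(n+k)$.
\end{lem}

\begin{proof}
The flow is fibred and has excess $k$, so $g_t=\Phi_tg$ equals $g+O(r+1)$. On the graph of $g$ we have $(z-g_t)\circ\Phi_t=0$, and differentiation gives $\rd_tg_t=\xi[g_t]$. By \eqref{lip}, if $g_t-g=O(j)$ for all $t$, then $g_t-g=t\,\xi[g]+O(j+k)$. By induction we reach $j=n$, and one more step proves the claim.
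\end{proof}

Let $T\subset\R[x,y]$ be the linear span of the ideal $(G_y)$ and the polynomials
\[
x^iG^j,\qquad x^iG^jG_x\qquad(i,j\ge0).
\]
For $n>r$, its part $T_n$ of weight $n$ consists of the $\xi[G]$ with $\xi$ homogeneous of excess $n-r$. We call $n>r$ a \emph{gap} if $T$ misses some polynomial of weight $n$.

More generally, let $T_n(N)$ be the space of polynomials $h$ of weight $n$ such that $\xi[N]=h+O(n+1)$ for some $\xi$ of positive excess. It contains $T_n$. We call $n$ \emph{full} for $N$ if $T_n(N)$ contains all polynomials of weight $n$.

The Euler field supplies elements beyond $T_n$. Let $N=G+h+O(e+1)$ with $h$ of weight $e>r$, and put
\[
E=pxN_x+qyN_y-rN=(e-r)h+O(e+1).
\]
Then $x^iN^jE=\xi[N]$ for $\xi=-x^iz^j(px\rd_x+qy\rd_y+rz\rd_z)$. Hence
\begin{equation}\label{euler}
x^iG^jh\in T_{e+ip+jr}(N)\qquad(i+j\ge1).
\end{equation}

\begin{lem}\label{elim}
Let $n>r$ and $k\ge1$.
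\begin{enumerate}
\item If $g=N+O(n)$ and $h\in T_n(N)$, then $g\sim g+h+O(n+1)$.
\item If $g=G+O(r+k)$, $h\in T$ and $h=O(r+k)$, then $g\sim g+h+O(r+2k)$.
\item If $g=N+O(n)$ and all weights $\ge n$ are full for $N$, then $g\sim N$.
\end{enumerate}
\end{lem}

\begin{proof}
Claims (1) and (2) follow from \eqref{lip} and Lemma \ref{flow}.

For (3), repeated use of (1) gives $g\sim N+O(l)$ for every $l$. So it suffices that $f=(x,N)$ be finitely determined. By fullness, each germ in $O(n)$ equals some $\xi[N]$ modulo $O(l)$. Moreover
\[
(0,\xi[N])=(A,B)\circ f-df\cdot(A,U)|_{z=N}\in T\A(f),
\]
and $(v_1,v_2)=df\cdot(v_1,0)+(0,v_2-v_1N_x)$. As $\m^n\subset O(n)$, Theorem \ref{mather} applies.
\end{proof}

The next lemma gives the converse implications.

\begin{lem}\label{inv}
Assume $q\le p$. Let $g'=G'+h'+O(e+1)$ and $g=G+h+O(e+1)$ be equivalent, where $G',G$ have weight $r$ and $h',h$ have weight $e>r$. Then there is a weighted homogeneous fibred diffeomorphism $\Phi_0$ with
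\[
\Phi_0G'=G,\qquad\Phi_0(G'+h')-(G+h)\in T.
\]
\end{lem}

\begin{proof}
Write $g=\Phi g'$. Since $q\le p<r$, we have $a=O(p)$ and $\phi=O(q)$ automatically. Then \eqref{act} gives $b(x,g')=O(r)$, so $b=O(r)$. The terms of weights $p,q,r$ in $a,\phi,b$ form a map $\Phi_0$, which is invertible because $\det d\Phi(0)=a_x\phi_yb_z(0)$. The part of weight $r$ of \eqref{act} says $\Phi_0G'=G$. Replacing $g'$ by $\Phi_0g'$, we may assume that $G'=G$ and that $\Phi$ has excess $k=1$. We must show $h-h'\in T$.

Let $\xi$ be the homogeneous part of excess $k$ of $\Phi-\mathrm{id}$. By \eqref{taylor},
\[
g=g'+\xi[G]+O(r+k+1).
\]
If $r+k<e$, this forces $\xi[G]=0$, so $\xi[g']=O(e+1)$ by \eqref{lip}. By Lemma \ref{flow}, the time-one flow $\Psi$ of $\xi$ changes $g'$ only by $O(e+1)$. Replace $g'$ by $\Psi g'$, and $\Phi$ by $\Phi\Psi^{-1}$, which has excess $k+1$. Eventually $r+k=e$, and then $h-h'=\xi[G]\in T$.
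\end{proof}

For $q\le p$, define the \emph{depth} of $g$ as the supremum of the $n$ such that $g\sim G+O(n)$. By Lemma \ref{inv}, equivalent germs have the same depth, even if their initial parts $G$ differ. By Lemmas \ref{elim}(1) and \ref{inv},
\begin{equation}\label{depth}
G+h+O(e+1)\ \text{ has depth }\
\begin{cases}e&\text{if }h\notin T_e,\\ >e&\text{if }h\in T_e,\end{cases}
\end{equation}
where $h$ has weight $e$. In particular a finite depth is a gap.

The scaling $(c^px,c^qy,c^rz)$ preserves $G$ and multiplies $h$ by $c^{r-e}$. So it turns a nonzero multiple of $h$ into $\pm h$, and into $h$ if $e-r$ is odd.

\subsection{The germs $(x,xy^m+y^r)$}
Let $G=xy^m+y^r$ be one of the polynomials in Table \ref{gaps}. The weights are $(r-m,1,r)$, and $S$ is the semigroup generated by $r-m$ and $r$.

\begin{table}[ht]
\[
\begin{array}{l|l|l}
G&S&\text{gaps}\\ \hline
xy+y^3&0,2,\to&\text{none}\\
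xy+y^4&0,3,4,6,\to&\text{none}\\
xy+y^5&0,4,5,8,9,10,12,\to&7\\
xy+y^6&0,5,6,10\text{--}12,15\text{--}18,20,\to&8,9,14\\
xy+y^7&0,6,7,12\text{--}14,18\text{--}21,24\text{--}28,30,\to&9,10,11,16,17,23\\ \hline
xy^2+y^4&0,2,4,6,\dots&5,7,9,\dots\\
xy^2+y^5&0,3,5,6,8,\to&6,9\\
xy^2+y^6&0,4,6,8,\dots&7,9,11,\dots
\end{array}
\]
\caption{Semigroups and gaps. An arrow stands for all larger integers.}\label{gaps}
\end{table}

\begin{lem}\label{mono}
Let $g=G+O(r+1)$.
\begin{enumerate}
\item The gaps are those of Table \ref{gaps}. Modulo $T$, a monomial $x^iy^j$ of weight $n$ equals $(-r/m)^iy^n$ if $j\ge1$, and $0$ if $j=0$.
\item If $g$ has finite depth $e$, then $g\sim G\pm y^e+\sum c_ny^n$, where $n$ runs over the finitely many gaps $n>e$ outside $e+S$. The sign can be taken to be $+$ if $e-r$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G_y=y^{m-1}(mx+ry^{r-m})$. This gives the rule for monomials, and shows that $G\equiv(1-r/m)y^r$ modulo $G_y$. Also $G_x=y^m$.

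For $m=1$, the quotient by $G_y$ is $\R[y]$, and the image of $T$ is spanned by the $y^n$ with $n\in S\cup(S+1)$. For $m=2$, the quotient has the powers of $x$ and of $y$ as a basis. Since $r+S\subset S+2$, the image of $T$ is spanned by the powers of $x$ and the $y^n$ with $n\in S+2$. This proves (1).

For (2), part (1) and scaling give $g\sim G\pm y^e+O(e+1)$. By \eqref{euler}, every weight $e+s$ with $0\ne s\in S$ is full for a germ of this form. Apply Lemma \ref{elim}(1) weight by weight up to the last gap outside $e+S$, and then Lemma \ref{elim}(3).
\end{proof}

\begin{lem}\label{mob}
Let $P=\sum_{n\ge r}a_ny^n$ be a polynomial with $a_r=1$, and let $w=O(l)$ with $l>r$. For every $t\in\R$,
\[
xy^m+P+w\ \sim\ xy^m+\sum a_ny^n(1+ty^m)^{1-n/m}+w+O(l+m).
\]
For $t=ma_{r+m}/(r-m)$, the coefficients of $y^{r+m}$ and $y^{r+2m}$ in the sum are
\[
0\qquad\text{and}\qquad a_{r+2m}-\frac{r}{2(r-m)}\,a_{r+m}^2 .
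\]
\end{lem}

\begin{proof}
Put $X=x-tz$ and $Y=y(1-ty^m)^{-1/m}$. The equation of the graph reads $(1-ty^m)z=Xy^m+P(y)+w$. Divide by $1-ty^m=(1+tY^m)^{-1}$ and use $y=Y(1+tY^m)^{-1/m}$. The change has excess $m$, so it alters $w$ only by $O(l+m)$. With $\sigma=r/m-1$, the two coefficients are $a_{r+m}-\sigma t$ and $a_{r+2m}-(\sigma+1)a_{r+m}t+\frac12\sigma(\sigma+1)t^2$.
\end{proof}

\section{Criteria for map-germs}

Let $f$ have corank one. Let $\lambda$ be its Jacobian determinant and $H$ the Hessian matrix of $\lambda$ at $0$. Let $\eta$ be any vector field which spans $\ker df$ wherever $\lambda=0$. Define $\nu\ge2$ by
\[
\lambda(0)=\eta\lambda(0)=\dots=\eta^{\nu-2}\lambda(0)=0,\qquad\eta^{\nu-1}\lambda(0)\ne0,
\]
and put $\nu=\infty$ if there is no such integer. The case $\nu=2$ is the fold \cite{Whitney}, which we leave aside.

\begin{thm}[{Kabata \cite[Theorem 3.1]{Kabata}}]\label{main}
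In each row of Table \ref{crit}, the $l$-jet of $f$ is $\A$-equivalent to one of the specified jets if and only if the condition of that row holds. Among the germs with these jets, the types of $\A$-codimension $\le6$ are recognized by the conditions in Propositions \ref{p0}, \ref{p1}, \ref{p2} and \ref{p3}.
\end{thm}

\begin{table}[ht]
{\small
\[
\begin{array}{l|c|l|l}
\text{specified jet}&l&\text{condition}&\text{types}\\ \hline\hline
(x,xy+y^r),\ 4\le r\le7&r&d\lambda(0)\ne0,\ \nu=r&5\text{--}10\\ \hline\hline
(x,y^3\pm x^2y)&3&d\lambda(0)=0,\ \det H\ne0,\ \nu=3&4_2^\pm\\ \hline
(x,xy^2+y^r),\ 4\le r\le6&r&d\lambda(0)=0,\ \det H<0,\ \nu=r&11\text{--}13,\,15\\ \hline\hline
(x,y^3)&3&d\lambda(0)=0,\ \rk H=1,\ \nu=3&4_k,\ k\ge3\\ \hline
(x,x^2y+y^4)&4&d\lambda(0)=0,\ \rk H=1,\ \nu=4&16,\,17\\ \hline
(x,x^2y+xy^3),\ (x,x^2y)&4&d\lambda(0)=0,\ \rk H=1,\ \nu\ge5&18\\ \hline\hline
(x,x^3y+\alpha x^2y^2+y^4),&4&d\lambda(0)=0,\ H=0,\ \nu=4&19\\
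\quad(x,\alpha x^2y^2+y^4)&&&
\end{array}
\]}
\caption{Criteria for the specified jets.}\label{crit}
\end{table}

\begin{rem}
Three points differ from the arXiv version of \cite{Kabata}.

(a) The criterion for type 18 is printed there with $a_{06}(5a_{05}-9)-15a_{14}a_{05}$. The second sign must be $+$. For instance, take $G=x^2y+xy^3+y^5$ and $g=G+4xy^4+15y^6$. The printed expression equals $-120$. But $4xy^4+15y^6=x^3-(x-3y^2)G_y$ lies in $T$, so $g$ is not of type 18 by \S\ref{case2}.

(b) The sign $\pm$ of type 13 appears in \cite[Table 1]{Kabata} but not in the criterion. It is needed, by Lemma \ref{inv}: the homogeneous symmetries of $xy^2+y^5$ are scalings, and they multiply $y^9$ by a fourth power.

(c) For type 18 we state explicitly that the normal form has $\alpha\ne\frac32,\frac95$.

For types 10 and 18, the criterion concerns a jet. It gives the type of the germ whenever that jet determines the normal form, which \cite{Kabata} quotes from \cite{Rieger} for non-exceptional moduli. We prove this generic determinacy directly.
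\end{rem}

As in \cite{Kabata}, we treat in turn $d\lambda(0)\ne0$ (Case 0) and $d\lambda(0)=0$ with $\rk H=2,1,0$ (Cases 1, 2, 3). The following is a version of Saji's invariance lemma \cite{Saji}.

\begin{lem}
For $f=(x,g)$, the conditions of Table \ref{crit}, with any $r\ge3$, may be tested with $\lambda=g_y$ and $\eta=\rd_y$. With this choice, $\nu$ is the order of $g(0,y)$.
\end{lem}

\begin{proof}
A change of coordinates multiplies $\lambda$ by a unit, which affects none of the conditions. It remains to vary $\eta$. Let $(x(t),y(t))$ be its integral curve through $0$, so that $\dot x(0)=0\ne\dot y(0)$. Then $\nu-1$ is the order of $L(t)=\lambda(x(t),y(t))$, and we compare $L(t)$ with $L_0(t)=\lambda(0,y(t))$.

Suppose that $d\lambda(0)\ne0$ or $\det H<0$. In suitable coordinates, $\lambda$ is one coordinate or the product of both. The $\rd_x$-component of $\eta$ vanishes on $\lambda=0$, so it is divisible by $\lambda$. Thus $x(t)$ is divisible by $tL(t)$, and $L$ and $L_0$ have the same order.

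Otherwise $d\lambda(0)=0$ and $\det H\ge0$. Then $L-L_0\equiv\lambda_{xy}(0)x(t)y(t)$ modulo $t^4$, so the coefficients of $t^2$ agree. If they vanish, then $\lambda_{yy}(0)=0$, hence $\lambda_{xy}(0)=0$, and the coefficients of $t^3$ agree too. The relevant rows involve nothing more.
\end{proof}

If $f$ has a specified jet, the condition can now be read off from that jet. So only the ``if'' parts of the claims on jets need proof. In these proofs we delete $g(x,0)$ by a change of target whenever it appears. We also use scalings, shears $y\mapsto y+cx$, and the following reduction.

\smallskip
(R) \emph{If the part of lowest degree of $g$ is a monomial $M$, then all higher terms divisible by $M_y$ can be removed from any given jet.}
\smallskip

\noindent Indeed, if $u$ is homogeneous of degree $\ge2$, then $y\mapsto y-u$ subtracts $uM_y$ from $g$ and otherwise changes only terms of higher degree. None of these operations changes the order of $g(0,y)$.

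From now on $f=(x,g)$, and sums denote Taylor series. A sign or a modulus which occurs only in a normal form means ``for some value''. In each family the normal forms have different depths (for $4_k$ we use another invariant). So once the depth of $g$ is computed, reduction to the normal form proves both directions of an equivalence.

\subsection{Case 0: $d\lambda(0)\ne0$}

\begin{prop}\label{p0}
\leavevmode
\begin{enumerate}
\item For $r\ge3$, $j^rf\sim_\A(x,xy+y^r)$ if and only if $d\lambda(0)\ne0$ and $\nu=r$. For $r=3,4$ this is equivalent to $g\sim xy+y^r$ (types $3$, $5$).
\item For $g=xy+y^5+\sum_{i+j\ge6}a_{ij}x^iy^j$,
\begin{align*}
a_{07}\ne\tfrac58a_{06}^2&\iff g\sim xy+y^5\pm y^7&&\text{(type $6$)},\\
a_{07}=\tfrac58a_{06}^2&\iff g\sim xy+y^5&&\text{(type $7$)}.
\end{align*}
\item For $g=xy+y^6+\sum_{i+j\ge7}a_{ij}x^iy^j$,
\begin{align*}
a_{08}\ne\tfrac35a_{07}^2&\iff g\sim xy+y^6\pm y^8+\alpha y^9&&\text{(type $8$)},\\
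a_{08}=\tfrac35a_{07}^2,\ a_{09}\ne\tfrac7{25}a_{07}^3&\iff g\sim xy+y^6+y^9&&\text{(type $9$)}.
\end{align*}
\item For $g=xy+y^7+\sum_{i+j\ge8}a_{ij}x^iy^j$,
\[
a_{09}\ne\tfrac7{12}a_{08}^2\iff j^{11}f\sim_\A(x,N),\quad N=xy+y^7\pm y^9+\alpha y^{10}+\beta y^{11}.
\]
In that case $g\sim N$ (type $10$), provided $\beta\ne\frac{29}{42}\pm\frac98\alpha^2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (1)]
The quadratic part of $g$ is a nonzero multiple of $xy$, so (R) leaves only powers of $y$ beyond it. As $g(0,y)$ has order $r$, scaling gives $j^rg=xy+y^r$. For $r=3,4$ there are no gaps, and Lemma \ref{elim}(3) applies.
\end{proof}

\begin{proof}[Proof of (2), (3) and (4)]
The terms $a_{ij}x^iy^j$ with $i\ge1$ have weight at least $2r-1>r+3$. By Lemma \ref{mob},
\[
g\sim G+\Bigl(a_{0,r+2}-\frac r{2(r-1)}a_{0,r+1}^2\Bigr)y^{r+2}+O(r+3).
\]
So the depth is the first gap $r+2$ exactly when the bracket is nonzero. For $r=6$ and $t=a_{07}/5$, the next coefficient is
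\[
a_{09}-7a_{08}t+21a_{07}t^2-35t^3,
\]
which equals $a_{09}-\frac7{25}a_{07}^3$ when the bracket vanishes.

Now apply Lemma \ref{mono}(2). For $r=5$, depth $7$ gives type 6, and a larger depth gives $g\sim G$ by Lemma \ref{elim}(3). For $r=6$, the gap $14=8+6=9+5$ drops out, so the depths $8$ and $9$ give types 8 and 9. For $r=7$ and depth $9$, the gaps $16$ and $23$ drop out, so $g\sim N+cy^{17}$. Conversely, every germ $N+O(12)$ has depth $9$.

It remains to show that $17$ is full for $N$. Let $\epsilon$ be the sign in $N$. Modulo $N_y$ we have $x\equiv-7y^6-9\epsilon y^8+O(9)$ and $N\equiv-6y^7-8\epsilon y^9+O(10)$. Also $E=2\epsilon y^9+3\alpha y^{10}+4\beta y^{11}$. Hence, modulo $N_y$ and $O(18)$,
\begin{gather*}
xE\equiv-14\epsilon y^{15}-21\alpha y^{16}-(28\beta+18)y^{17},\\
N^2N_x\equiv36y^{15}+96\epsilon y^{17},\qquad NE\equiv-12\epsilon y^{16}-18\alpha y^{17},\\
xE+\tfrac{7}{18}\epsilon N^2N_x-\tfrac74\epsilon\alpha NE\equiv28\bigl(\tfrac{29}{42}+\tfrac98\epsilon\alpha^2-\beta\bigr)y^{17}.
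\end{gather*}
If the last coefficient is nonzero, Lemma \ref{elim}(3) gives $g\sim N$.
\end{proof}

\subsection{Case 1: $d\lambda(0)=0$, $\rk H=2$}
Type $4_2$ is treated with the other types $4_k$ in \S\ref{case2}.

\begin{prop}\label{p1}
\leavevmode
\begin{enumerate}
\item For $r\ge4$, $j^rf\sim_\A(x,xy^2+y^r)$ if and only if $d\lambda(0)=0$, $\det H<0$ and $\nu=r$.
\item For $g=xy^2+y^4+\sum_{i+j\ge5}a_{ij}x^iy^j$, put $I=a_{07}-2a_{15}+4a_{23}$. Then
\begin{align*}
a_{05}\ne0&\iff g\sim xy^2+y^4+y^5&&\text{(type $11_5$)},\\
a_{05}=0,\ I\ne0&\iff g\sim xy^2+y^4+y^7&&\text{(type $11_7$)},\\
a_{05}=I=0&\iff j^7f\sim_\A(x,xy^2+y^4).
\end{align*}
For $g=xy^2+y^4+\sum_{i+j\ge8}c_{ij}x^iy^j$,
\[
c_{09}\ne2c_{17}\iff g\sim xy^2+y^4+y^9\qquad\text{(type $11_9$)}.
\]
\item For $g=xy^2+y^5+\sum_{i+j\ge6}a_{ij}x^iy^j$, put $J=a_{09}-\frac52a_{16}-\frac56a_{07}^2$. Then
\begin{align*}
a_{06}\ne0&\iff g\sim xy^2+y^5+y^6&&\text{(type $12$)},\\
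a_{06}=0,\ J\ne0&\iff g\sim xy^2+y^5\pm y^9&&\text{(type $13$)}.
\end{align*}
\item For $g=xy^2+y^6+\sum_{i+j\ge7}a_{ij}x^iy^j$,
\[
a_{07}\ne0\iff g\sim xy^2+y^6+y^7+\alpha y^9\qquad\text{(type $15$)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (1)]
Here $g$ begins with $a_{12}xy^2+a_{21}x^2y$, and $\det H=-4a_{12}^2\ne0$. A shear and a scaling turn this into $xy^2$. By (R) only powers of $y$ remain beyond it, and scaling gives $j^rg=xy^2+y^r$.
\end{proof}

\begin{proof}[Proof of (2), (3) and (4)]
In each case $g=G+a_{0,r+1}y^{r+1}+O(r+2)$. So the depth is the first gap $r+1$ exactly when $a_{0,r+1}\ne0$. Lemma \ref{mono}(2) then gives types $11_5$, 12 and 15.

Let $r=4$. By Lemma \ref{mono}(2), finite depth $e$ means $g\sim G+y^e$. If $a_{05}=0$, then Lemma \ref{elim}(2) with $k=2$ lets us reduce the terms of weights $6$ and $7$ modulo $T$. Even weights are not gaps, and $x^iy^j\equiv(-2)^iy^{2i+j}$ for $j\ge1$. So $g\sim G+Iy^7+O(8)$. In the same way, the germ with coefficients $c_{ij}$ is equivalent to $G+(c_{09}-2c_{17})y^9+O(10)$.

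Thus $a_{05}=I=0$ means that the depth is at least $9$. Then either $g\sim G+y^e$ with $e\ge9$, or $g\sim G+O(l)$ for all $l$, so $j^7f\sim_\A(x,G)$. Conversely, this $7$-jet gives $g\sim G+O(8)$, which forces $a_{05}=I=0$.

Let $r=5$ and $a_{06}=0$. Then $g=G+a_{07}y^7+w$ with $w=O(8)$, and Lemma \ref{mob} gives
\[
g\sim G-\tfrac56a_{07}^2y^9+w+O(10).
\]
Apply Lemma \ref{elim}(2) with $k=3$. The weight $8$ is not a gap, and the part of weight $9$ of $w$ is $a_{09}y^9+a_{16}xy^6\equiv(a_{09}-\frac52a_{16})y^9$. So $g\sim G+Jy^9+O(10)$, and Lemma \ref{mono}(2) gives type 13.
\end{proof}

\subsection{Case 2: $d\lambda(0)=0$, $\rk H=1$}\label{case2}

\begin{prop}\label{p2}
\leavevmode
\begin{enumerate}
\item The claims of Table \ref{crit} hold for $(x,y^3\pm x^2y)$ and for the three rows with $\rk H=1$. If $j^3f\sim_\A(x,y^3\pm x^2y)$, then $g\sim y^3\pm x^2y$ (type $4_2^\pm$), and the sign is that of $\det H$.
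\item For $g=y^3+\sum_{i+j\ge4}a_{ij}x^iy^j$, put
\[
\kappa_3=a_{31},\qquad\kappa_4=a_{41}-\tfrac13a_{22}^2,\qquad\kappa_5=a_{51}-\tfrac23a_{32}a_{22}+\tfrac13a_{13}a_{22}^2.
\]
For $k=3,4,5$, we have $g\sim y^3\pm x^ky$ (type $4_k$) if and only if $\kappa_k$ is the first nonzero number in this list. For odd $k$ the sign can be taken to be $+$.
\item For $g=x^2y+y^4+\sum_{i+j\ge5}a_{ij}x^iy^j$,
\begin{align*}
a_{05}\ne0&\iff g\sim x^2y+y^4\pm y^5&&\text{(type $16$)},\\
a_{05}=0&\iff g\sim x^2y+y^4&&\text{(type $17$)}.
\end{align*}
\item For $g=x^2y+xy^3+\sum_{i+j\ge5}a_{ij}x^iy^j$, put $D=a_{06}(5a_{05}-9)+15a_{14}a_{05}$. Then $a_{05}\ne\frac32,\frac95$ and $D\ne0$ if and only if
\[
j^7f\sim_\A(x,N),\qquad N=x^2y+xy^3+\alpha y^5+y^6+\beta y^7,\quad\alpha\ne\tfrac32,\tfrac95.
\]
In that case $\alpha=a_{05}$. If also $\alpha\ne0,\frac15,\frac14,\frac9{20}$, then $g\sim N$ (type $18$), provided $\beta$ avoids one value depending on $\alpha$.
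\end{enumerate}
\end{prop}

\begin{proof}[Proof of (1) and (2)]
Since $d\lambda(0)=0$, the germ $g$ begins with $a_{03}y^3+a_{12}xy^2+a_{21}x^2y$. If $\nu=3$, a shear removes $xy^2$, and then $\det H=12a_{03}a_{21}$. Scaling gives the $3$-jet $y^3\pm x^2y$ or $y^3$.

If $\nu\ge4$ and $\rk H=1$, then $a_{03}=a_{12}=0\ne a_{21}$. For $\nu=4$, remove $xy^3$ by a shear; then (R) and scaling give $j^4g=x^2y+y^4$. For $\nu\ge5$, (R) gives $j^4g=x^2y+cxy^3$, and $c$ can be scaled to $1$ unless it is $0$.

Return to $\nu=3$. Let $y=\varphi(x)$ solve $g_{yy}=0$, and let $k\ge2$ be the order of $\kappa(x)=g_y(x,\varphi(x))$. By the Morse lemma with a parameter, $\lambda=\pm\tilde y^2+\kappa(x)$. So $k-1=\dim\E/(\lambda,\lambda_x,\lambda_y)$ is an invariant of $f$, and $k=2$ exactly when $\det H\ne0$.

The substitution $y\mapsto y+\varphi(x)$ gives $g\sim\kappa(x)y+y^3u(x,y)$ with $u(0)\ne0$. If $k$ is finite, this is $G+O(3k+1)$ after scaling, where $G=y^3\pm x^ky$ and the weights are $(2,k,3k)$. Modulo $G_y$, every polynomial is a combination of the $x^i$ and $x^iy$. In weights above $3k$, such a monomial $x^iy$ is a constant multiple of $x^{i-k+1}G_x$ with $i>k$. So there are no gaps, and $g\sim G$. For odd $k$, the change $x\mapsto-x$ reverses the sign.

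For $g$ as in (2), $\varphi$ is divisible by $x^2$. Up to terms of weight $\ge6$ for the weights $1,2$ of $x,y$,
\[
g_y=a_{31}x^3+a_{41}x^4+a_{51}x^5+2(a_{22}+a_{32}x)x^2y+3(1+a_{13}x)y^2.
\]
So, modulo $x^6$, $\kappa$ is the critical value of this quadratic in $y$:
\[
\kappa\equiv a_{31}x^3+a_{41}x^4+a_{51}x^5-\frac{(a_{22}+a_{32}x)^2x^4}{3(1+a_{13}x)}\equiv\kappa_3x^3+\kappa_4x^4+\kappa_5x^5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (3)]
Take $G=x^2y+y^4$ with weights $(3,2,8)$. The substitution $(x,y)=(2t^3,-t^2)$ identifies $\R[x,y]/(G_y)$ with $\R[t^2,t^3]$. It sends $G$ to $-3t^8$ and $G_x$ to $-4t^5$. The only integer above $8$ not of the form $3i+8j$ or $3i+8j+5$ is $10$, so this is the only gap. Since $g=G+a_{05}y^5+O(11)$, the claim follows from scaling, Lemma \ref{elim}(3) and \eqref{depth}.
\end{proof}

\begin{proof}[Proof of (4)]
Put $\alpha=a_{05}$ and $G=x^2y+xy^3+\alpha y^5$, with weights $(2,1,5)$. Then $g=G+a_{14}xy^4+a_{06}y^6+O(7)$. For these weights, the map $\Phi_0$ of Lemma \ref{inv} is diagonal, so $\alpha$ is an invariant. For the same reason, a germ with $4$-jet $(x,x^2y)$ is not equivalent to $f$.

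For $n\ge2$, setting $(x,y)=(s,1)$ identifies the polynomials of weight $n$ modulo $G_y$ with
\[
K=\R[s]/(s^2+3s+5\alpha).
\]
The class of $G$ is $\gamma=-2s-4\alpha$. By Euler's relation $2xG_x\equiv5G$, the space $T$ is spanned modulo $G_y$ by the $x^iG^j$ and the $G^jG_x$. In weights $6,7,8$ these are
\[
\begin{array}{ll}
T_6:&x^3=(9-5\alpha)s+15\alpha,\\
T_7:&xG=(6-4\alpha)s+10\alpha,\\
T_8:&x^4=(30\alpha-27)s+5\alpha(5\alpha-9),\qquad GG_x=(10-8\alpha)s+16\alpha.
\end{array}
\]
Let $\alpha\ne\frac32,\frac95$. Then $y^6\notin T_6$ and
\[
a_{14}xy^4+a_{06}y^6\equiv\frac{D}{5\alpha-9}\,y^6\pmod{T_6}.
\]
So the depth is $6$ exactly when $D\ne0$. As every germ $N+O(8)$ has depth $6$, this proves the ``if'' part.

Suppose $D\ne0$. Lemma \ref{elim}(1) and scaling reduce the part of weight $6$ to $y^6$, and the part of weight $7$ to $\beta y^7$. One of the two generators of $T_8$ involves $s$, so weight $8$ reduces to a multiple of $y^8$. Each weight $n\ge9$ reduces to a combination of $xy^{n-2}$ and $y^n$. These remaining terms lie in $\m^8$, so $j^7f\sim_\A(x,N)$.

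Now let $\alpha\ne0,\frac15,\frac14,\frac9{20}$ as well. We show that all weights $\ge8$ are full for $N$, so that Lemma \ref{elim}(3) applies. The norms of $s$ and $\gamma$ are $5\alpha$ and $4\alpha(4\alpha-1)$, so both are units of $K$. Since $s^3$ and $1$ span $K$, so do $x^{i+3}G^j$ and $x^iG^jy^6$. By \eqref{euler}, every weight $6+2i+5j>6$ is full. This leaves only $9$.

The two generators of $T_8$ have determinant $2\alpha(5\alpha-1)(20\alpha-9)\ne0$. So $xy^6=\xi[G]$ for some homogeneous $\xi$ of excess $3$ depending only on $\alpha$. By \eqref{lip}, $\xi[N]=xy^6+w+O(10)$, where $w$ has weight $9$ and does not depend on $\beta$. As $E=y^6+2\beta y^7$, the difference $xE-\xi[N]$ shows that $2\beta xy^7-w\in T_9(N)$. This space also contains $x^2G$. The classes $s$ of $xy^7$ and $s^2\gamma$ of $x^2G$ are independent, because $1$ and $s\gamma$ are independent for $\alpha\ne\frac32$. Hence $9$ is full for all but at most one value of $\beta$.
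\end{proof}

\subsection{Case 3: $d\lambda(0)=0$, $\rk H=0$}

\begin{prop}\label{p3}
\leavevmode
\begin{enumerate}
\item $j^4f\sim_\A(x,x^3y+\alpha x^2y^2+y^4)$ or $(x,\alpha x^2y^2+y^4)$ if and only if $d\lambda(0)=0$, $H=0$ and $\nu=4$.
\item {\rm(Rieger \cite{Rieger})} For $g=x^3y+\alpha x^2y^2+y^4+\sum_{i+j\ge5}a_{ij}x^iy^j$, put
\[
\Delta=8\alpha a_{41}-12a_{32}-4\alpha^2a_{23}+4\alpha a_{14}+(3+2\alpha^3)a_{05}.
\]
Then $\Delta\ne0$ if and only if $g\sim x^3y+\alpha x^2y^2+y^4+x^3y^2$ (type $19$).
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we have $g\in\m^4$ and $a_{04}\ne0$. Remove $xy^3$ by a shear, and scale. The two kinds of jets are inequivalent, since the map $\Phi_0$ of Lemma \ref{inv} for the weights $(1,1,4)$ cannot contain a shear without creating $xy^3$.

For (2), take $G=x^3y+\alpha x^2y^2+y^4$ with these weights. For $n\ge2$, setting $x=1$ identifies the forms of degree $n$ modulo $G_y$ with
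\[
K=\R[y]/(4y^3+2\alpha y+1).
\]
The class of $G$ is $\gamma=\frac34y+\frac\alpha2y^2$, so $1,\gamma,y^2$ is a basis of $K$. Since $xG_x\equiv4G$, the image of $T_5$ is spanned by $1$ and $\gamma$. It is therefore the kernel of the linear form $\ell$ with
\[
\ell(1)=0,\qquad\ell(y)=8\alpha,\qquad\ell(y^2)=-12.
\]
The relation in $K$ gives $\ell(y^3)=-4\alpha^2$, $\ell(y^4)=4\alpha$ and $\ell(y^5)=3+2\alpha^3$. So $\Delta$ is the value of $\ell$ on the quintic part of $g$, and the depth is $5$ exactly when $\Delta\ne0$.

In that case $g\sim N+O(6)$ after scaling, where $N=G+x^3y^2$. For $i\ge1$, the space $T_{5+i}(N)$ contains $x^{5+i}$, $x^{1+i}G$ and, by \eqref{euler}, $x^{3+i}y^2$. Their classes are $1,\gamma,y^2$. So all weights $\ge6$ are full, and $g\sim N$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
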